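\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Li}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cp}[1]{\C P^{#1}}
\newcommand{\rp}[1]{\R P^{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Theorem}{Theorem}
\newtheorem{Question}{Question}

\begin{document}

\title{Critical loci of amoebas on arbitrary toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Li$ be an ample line bundle on a complete toric surface $X$. For a generic curve in $|\Li|$, the critical locus of the moment map consists of at least $1$ and at most $\Li\cdot\Li$ circles. We show that every number in this range occurs when $\Li$ is sufficiently ample, and also when $\Li$ is the $k$-th power of any ample line bundle with $k\geq 69$. If $X$ is smooth, or if $\Li$ has degree at least $3$ on some toric divisor, we show with no further assumption that the numbers which occur form an interval starting at $1$. An infinite family of examples shows that the degree $3$ cannot be lowered.
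\end{abstract}

\section{Introduction}

Let $\cV$ be a smooth curve in a complete toric surface $X$, and let $S(\cV)\subset\cV$ be the critical locus of the moment map, which sends $\cV$ onto its compactified amoeba. Mikhalkin \cite{Mikh} showed that $S(\cV)=\gamma^{-1}(\rp1)$, where $\gamma:\cV\to\cp1$ is the logarithmic Gau\ss{} map. If $\cV$ belongs to an ample linear system $|\Li|$ and $S(\cV)$ is smooth, it follows that
\begin{equation}\label{eq:triv}
1\leq b_0(S(\cV))\leq \Li\cdot\Li .
\end{equation}
Lang proved that $S(\cV)$ is generically smooth, and asked the following as part of \cite[Question 2]{L}.

\begin{Question}\label{qu}
Which values does $b_0(S(\cV))$ take on a given ample linear system?
\end{Question}

The constructions in the literature concern curves of degree $d$ in $\cp2$. Lang \cite[Theorem 2]{L} obtained the values from $d(d+1)/2$ to $d^2$. Lang and Renaudineau \cite{LR} obtained the values from $1$ to $\binom{d-1}2+1$. This disproved, for the plane, Lang's conjecture that $b_0(S(\cV))$ always exceeds the genus $g$. On a general toric surface, the value $g+1$ is provided by simple Harnack curves \cite{Mikh}.

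We answer Question \ref{qu} on every toric surface, for all sufficiently positive line bundles.

\begin{Theorem}
Every value allowed by \eqref{eq:triv} occurs if $\Li$ is the $k$-th power of an ample line bundle with $k\geq69$. The same holds if the degree of $\Li$ on every toric divisor exceeds a constant depending only on $X$.
\end{Theorem}

The lower bound, and the absence of gaps, need much less positivity.

\begin{Theorem}
Let $\Li$ be ample. Assume that $X$ is smooth, or that $\Li$ has degree at least $3$ on some toric divisor. Then the values of $b_0(S(\cV))$ on curves transverse to the toric boundary form an interval $\{1,\dots,M\}$.
\end{Theorem}

Thus Lang's conjecture fails for every ample linear system of positive genus on every smooth toric surface. No parity condition on $g$ appears. The one stated in \cite{L} requires an extra assumption, as noted in \cite[Section 3]{LR}.

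The upper bound in \eqref{eq:triv} is reached by curves with a stronger property.

\begin{Theorem}
Under either assumption of Theorem \ref{thm:main}, the system $|\Li|$ contains a smooth curve, transverse to the toric boundary, for which all the branching values of $\gamma$ lie on the same side of $\rp1$.
\end{Theorem}

None of these statements holds for all pairs $(X,\Li)$. In Section \ref{sec:ex} we give, in every genus $g\geq1$, an ample linear system on a singular toric surface with $\Li\cdot\Li=2g+2$ for which the only value is $g+1$. We do not determine $M$ for every ample line bundle on a smooth surface, and we do not claim that the constant $69$ is optimal.

The proofs study the branching divisor of $\gamma$, that is, the Lyashko-Looijenga mapping of \cite{L}. From that paper we also take the idea of smoothing nodes whose two tangents lie in the same half-plane. We degenerate curves as in Viro's patchworking \cite{Viro}. Each neck of such a degeneration carries two ramification points \cite{MR,LR}, whose images are opposite to first order \cite{LR}. Our constructions rely on the second order term, which can put both images on the same side of $\rp1$. To control many necks at once, we use a monodromy argument in the manner of Harris \cite{H} for Theorem \ref{thm:min}, and translated and pulled back curves for Theorem \ref{thm:max}.

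\setcounter{Theorem}{0}

\section{Setting and statements}

\subsection{Curves in toric surfaces}

Polygons are convex, two-dimensional and have vertices in $\Z^2$. Lengths and distances are lattice ones. A polygon $\Delta$ corresponds to a pair $(X,\Li)$, and the lengths of its sides are the degrees of $\Li$ on the toric divisors. Let $g$ and $b$ be the numbers of interior and boundary lattice points. Twice the area of $\Delta$ is
\[\vol(\Delta)=\Li\cdot\Li=2g+b-2.\]
A vertex is \emph{smooth} if the primitive vectors of its two sides generate $\Z^2$. The surface $X$ is smooth if and only if all vertices are.

A polynomial $f=\sum c_az^a$ in $z=(z_1,z_2)$ with Newton polygon $\Delta$ is \emph{non-degenerate} if it defines a smooth curve in $(\C^*)^2$ and its truncations to the sides of $\Delta$ have no multiple roots. The closure $\cV(f)\subset X$ of this curve is then smooth of genus $g$, and meets the toric boundary transversally in a divisor $D$ of degree $b$, see \cite{Kho}.

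\subsection{The logarithmic Gau\ss{} map}

We use the coordinate $\gamma=d\log z_1/d\log z_2$, and write $\cH$ for the open upper half-plane. For non-degenerate $f$, the map $\gamma$ has degree $\vol(\Delta)$, see \cite{Mikh}. By the Riemann-Hurwitz formula it has
\[r_\Delta:=3\vol(\Delta)-b\]
ramification points, counted with multiplicity. Their images are the \emph{branching values}. The locus $S(f)=\gamma^{-1}(\rp1)$ is smooth exactly when no branching value lies on $\rp1$. Its components then correspond to the cycles of the monodromy of $\gamma$ along $\rp1$. We put
\[\cB(\Delta):=\{\,b_0(S(f)) \mid f \text{ non-degenerate},\ S(f)\text{ smooth}\,\}.\]
A non-degenerate $f$ is \emph{one-sided} if all its branching values lie in $\cH$. The covering $\gamma$ is then trivial over the closed lower half-plane, so $b_0(S(f))=\vol(\Delta)$.

For a lattice segment $e$, choose monomial coordinates $(x,y)$, given by a matrix of $SL_2(\Z)$, in which $e$ is horizontal. After division by a monomial we write $f=\sum_r y^rP_r(x)$, with $e$ in the row $r=0$. The function $\gamma_e:=d\log x/d\log y$ differs from $\gamma$ by an element of $SL_2(\Z)$, which preserves $\rp1$ and $\cH$.

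Suppose that $e$ is a side of $\Delta$, and let $\zeta\neq0$ be a root of $P_0$. According as $\Delta$ lies above or below $e$, we have near the corresponding point of $D$
\begin{equation}\label{eq:tail}
\begin{aligned}
\gamma_e&=A_1y+A_2y^2+\cdots, & A_1&=-P_1(\zeta)/(\zeta P_0'(\zeta)),\\
\text{or}\quad\gamma_e&=A'_1y'+A'_2y'^2+\cdots, & A'_1&=P_{-1}(\zeta)/(\zeta P_0'(\zeta)),
\end{aligned}
\end{equation}
where $y'=1/y$. We call $A_1$ (or $A_1'$) the \emph{tail} at $\zeta$.

\subsection{Main results}

\begin{Theorem}\label{thm:main}
We have $\cB(\Delta)=\{1,\dots,\vol(\Delta)\}$ in the following cases.
\begin{enumerate}
\item[$i)$] $\Delta=k\Delta'$ for a polygon $\Delta'$ and an integer $k\geq69$.
\item[$ii)$] Every side of $\Delta$ is longer than a constant depending only on $X$. If $X$ is smooth with toric divisors $D_i$, it suffices that $\Li\cdot D_i>1080\,(2+|D_i^2|)$ for all $i$.
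\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:min}
If $X$ is smooth, or if $\Delta$ has a side of length at least $3$, then $\cB(\Delta)=\{1,\dots,M\}$ for some $M\geq1$.
\end{Theorem}

\begin{Theorem}\label{thm:max}
For any polygons $\Delta_1,\Delta_2$ and integers $k_1,k_2\geq9$, there is a one-sided polynomial with Newton polygon $3k_1\Delta_1+4k_2\Delta_2$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:min} and \ref{thm:max}, it suffices to write $\Delta$ as in Theorem \ref{thm:max}. Every $k\geq69$ equals $3k_1+4k_2$ with $k_1,k_2\geq9$, which gives $i)$.

For $ii)$, write $\Pic(X)$ additively. As $27$ and $40$ are coprime, there is a class $\Li_2$ at bounded distance from $\Li/80$ such that $\Li-40\Li_2=27\Li_1$ with $\Li_1\in\Pic(X)$. If all the degrees of $\Li$ are large, then $\Li_1$ and $\Li_2$ have positive degree on every toric divisor, so they are ample. We take their polygons, with $k_1=9$ and $k_2=10$.

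If $X$ is smooth, we can arrange that $\Li_2-\Li/80=\sum_j\epsilon_jD_j$ with $|\epsilon_j|\leq27/2$. Then $|(40\Li_2-\Li/2)\cdot D_i|\leq540\,(2+|D_i^2|)$, which gives the stated bound.
\end{proof}

\section{Degenerations of the Gau\ss{} map}

\subsection{Necks}\label{sec:neck}

Let $F(x,y,y')$ be a Laurent polynomial in $x$ and a polynomial in $y,y'$, with bounded support and close to a fixed $F^0$. Assume that $\zeta\neq0$ is a simple root of $F^0(x,0,0)$, and that the curves $F^0(x,y,0)=0$ and $F^0(x,0,y')=0$ have non-zero tails at $\zeta$. For small $\rho\neq0$, the part of $\{F=0,\ yy'=\rho\}$ near $(\zeta,0,0)$ is an annulus, which we call a \emph{neck}.

\begin{Lemma}\label{lem:neck}
On the neck, $\gamma_e=\sum_{r\geq1}(A_ry^r+A_r'y'^r)$. The coefficients are holomorphic in $(F,\rho)$, and at $\rho=0$ they are those of \eqref{eq:tail} for the curves $F(x,y,0)=0$ and $F(x,0,y')=0$. Over a small fixed disc around $0$, the neck is a connected double covering with two simple ramification points. The branching values are
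\begin{equation}\label{eq:neck}
2\lambda+\lambda^2\Big(\frac{A_2}{A_1^2}+\frac{A_2'}{A_1'^2}\Big)+O(\lambda^3),
\end{equation}
where $\lambda$ runs over the two square roots of $\rho A_1A_1'$.
\end{Lemma}

\begin{proof}
The implicit function theorem gives $\log x=U(y,y')$ with $U$ holomorphic. Hence $\gamma_e=(y\partial_y-y'\partial_{y'})U$. This operator kills the powers of $yy'$, and substituting $yy'=\rho$ gives the expansion. On each of the two boundary circles of the neck, $\gamma_e$ winds once around $0$, so its degree over a small disc is $2$. Put $A_1y=\lambda Y$, so that $A_1'y'=\lambda/Y$. Then
\[\gamma_e=\lambda\,(Y+Y^{-1})+\lambda^2\Big(\frac{A_2}{A_1^2}Y^2+\frac{A_2'}{A_1'^2}Y^{-2}\Big)+O(\lambda^3)\]
locally uniformly in $Y\in\C^*$. There are simple critical points at $Y=\pm1+O(\lambda)$, with the stated values. A double covering of a disc by a subset of an annulus has no more than two.
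\end{proof}

\begin{Remark}
The term $2\lambda$ is due to \cite[Section 4]{LR}. As long as $\arg\lambda$ stays away from $0$ and $\pi$, it puts the two values on opposite sides of $\rp1$, which gives the gluing described there. When $\lambda$ is real or nearly so, the next term can put them on the same side. This happens on a thin open set of parameters and is not among the cases listed in \cite{LR}. We do not use the patchworking theorem of that paper.
\end{Remark}

We apply the lemma as follows. The polygon $\Delta$ is subdivided into polygons, called cells. The polynomial $f$ varies so that, for each cell $\tau$ and after rescaling $f$, $z_1$ and $z_2$, it converges to a non-degenerate $f_\tau$ with Newton polygon $\tau$ and non-zero tails. Along each interior edge, $f$ takes the form $F(x,y,y')$ with $yy'=\rho\to0$.

As in \cite{Viro}, $f$ is eventually non-degenerate, and $\cV(f)$ consists of small deformations of the curves $\cV(f_\tau)$, joined by one neck for each root on each interior edge. The ramification points of the $\cV(f_\tau)$ persist, and each neck adds two. There are no others, because $\sum_\tau r_\tau+2\,\#\{\text{necks}\}=r_\Delta$.

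\subsection{Unimodular triangulations}

To \emph{delete} a vertex $p$ of $\Delta$ means to pass to the convex hull $\Delta'$ of its other lattice points. If $\Delta'$ is a polygon, any regular unimodular triangulation of $\Delta'$ extends to one of $\Delta$, by joining $p$ to the primitive boundary segments of $\Delta'$ visible from $p$. So such triangulations exist, and can be extended from any subpolygon.

Fix such a triangulation $T$, and let all $c_a$ be non-zero. The \emph{normalized coefficient} of $a\notin\tau$ with respect to a triangle $\tau$ is $c_a/\prod_v c_v^{\theta_v}$, where the $\theta_v$ are the barycentric coordinates of $a$ in $\tau$. For an interior edge $e=[u,v]$ with opposite vertices $a,a'$, write $a+a'-2u=s(v-u)$ and put
\[\alpha_e:=(-1)^{s+1}c_ac_{a'}c_u^{s-2}c_v^{-s}.\]
Let $U_T(\varepsilon)$ be the set of $f$ such that $|\alpha_e|<\varepsilon$ for all $e$. It is non-empty because $T$ is regular.

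\begin{Lemma}\label{lem:trop}
For small $\varepsilon$ and $f\in U_T(\varepsilon)$, the following hold.
\begin{enumerate}
\item[$i)$] All normalized coefficients have modulus less than $\varepsilon$, and $f$ is non-degenerate. Each interior edge carries two ramification points, and there are no others.
\item[$ii)$] In the coordinate $\gamma_e$, the two branching values of $e$ are
\[\beta_e^\pm=\pm2\sqrt{\alpha_e}\;\Phi_e(\pm\sqrt{\alpha_e},n).\]
Here $n$ is a list of normalized coefficients for the two triangles at $e$. The function $\Phi_e$ is holomorphic near the origin, real at real points, and $\Phi_e(0,0)=1$. If $\zeta$ is the root of $P_0$ on the neck, then
\begin{equation}\label{eq:prod}
\alpha_e\,\Phi_e(0,n)^2=-P_1(\zeta)P_{-1}(\zeta)/(\zeta P_0'(\zeta))^2 .
\end{equation}
\item[$iii)$] Call $e$ \emph{split} if $\beta_e^+$ and $\beta_e^-$ lie in opposite open half-planes. If no branching value is real and the split edges form a spanning tree of the dual graph of $T$, then $S(f)$ is connected.
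\end{enumerate}
\end{Lemma}

\begin{proof}
Extend $a\mapsto-\log|c_a|$ linearly over the triangles. Its slope jumps by $-\log|\alpha_e|>0$ across $e$, so it is convex. A lattice point $a\notin\tau$ lies beyond some interior side $e$ of $\tau$. Its value therefore exceeds that of the affine function of $\tau$ by at least $-\log|\alpha_e|$. This bounds the normalized coefficients, and Section \ref{sec:neck} gives $i)$.

In suitable rescaled coordinates, $f=1+x+y-(-x)^sy'+\cdots$ with $yy'=\alpha_e$, and the omitted coefficients are normalized ones up to sign. Both limiting tails equal $1$. So $ii)$ follows from the proof of Lemma \ref{lem:neck} and from \eqref{eq:tail}.

For $iii)$, take small disjoint discs, symmetric about $\rp1$, around the points $\gamma_e=0$. The map $\gamma$ has degree $1$ on each $\cV(f_\tau)$. Outside the discs it is thus a trivial covering, with sheets indexed by the triangles. Over a disc it is a disjoint union of single sheets and necks. Following the real diameter exchanges the two sheets of a neck exactly when its edge is split. The monodromy along $\rp1$ is then the product, in some order, of the transpositions given by the split edges. For a spanning tree, each factor merges two cycles, and the product is a single cycle.
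\end{proof}

\section{The Lyashko-Looijenga mapping}

Let $\cM$ be the set of non-degenerate $f$ whose ramification points are simple, lie in the torus and have finite images. It is Zariski open, and non-empty by Lemma \ref{lem:trop}. Locally on $\cM$, the branching values are holomorphic functions $\beta_1,\dots,\beta_{r_\Delta}$.

\subsection{The differential}

\begin{Lemma}\label{lem:diff}
Let $f\in\cM$.
\begin{enumerate}
\item[$i)$] An effective divisor $Z$ on $\cV(f)\cap(\C^*)^2$ imposes $\deg Z-h^0(Z-D)$ conditions on the polynomials supported on $\Delta$.
\item[$ii)$] If $b\geq5$, any two of the $d\beta_i$ are linearly independent.
\item[$iii)$] The common kernel of the $d\beta_i$ is spanned by $f$, $z_1\partial_1f$ and $z_2\partial_2f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The residue $\eta_h=-h\,d\log z_2/(z_1\partial_1f)$ maps the polynomials $h$ supported on $\Delta$ to $H^0(K+D)$, with kernel $\C f$. It is onto, since $h^0(K+D)=g+b-1$. The Riemann-Roch theorem gives $i)$.

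Near a ramification point $q_i$, write $\log z_1$ as a function of $\log z_2$. Its derivative is $\gamma$, and its first variation along $f+\epsilon h$ is $G=\eta_h/d\log z_2$. Hence
\[d\beta_i(h)=(dG/d\log z_2)(q_i).\]
Taking $Z=2q_i+2q_j$ in $i)$ proves $ii)$.

The poles of $G$ are simple and are among those of $\gamma$. If all $d\beta_i(h)$ vanish, then $dG/d\gamma$ has no poles, so $G$ is an affine function of $\gamma$. Thus $\eta_h$ is a combination of $d\log z_1$ and $d\log z_2$, and $h$ lies in the stated span. Conversely, rescaling $f,z_1,z_2$ preserves the branching values.
\end{proof}

\begin{Proposition}\label{prop:int}
If $b\geq5$, then $\cB(\Delta)$ is an interval of integers.
\end{Proposition}

\begin{proof}
The number $b_0(S(f))$ is locally constant where $S(f)$ is smooth, so all its values are taken on $\cM$. By Lemma \ref{lem:diff}, the set where two of the $\beta_i$ are real has real codimension $2$. Its complement $\cM'$ is connected. When a single $\beta_i$ crosses $\rp1$, the monodromy along $\rp1$ is multiplied by a transposition, so $b_0$ changes by $1$. Near each point of $\cM'$, therefore, $b_0$ takes one value or two consecutive values. A gap in $\cB(\Delta)$ would disconnect $\cM'$.
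\end{proof}

\subsection{Monodromy}

Let $\Gamma$ be the monodromy group of the ramification points over $\cM$.

\begin{Lemma}\label{lem:2tr}
If $g\geq1$, $b\geq5$ and $g+b\geq7$, then $\Gamma$ is $2$-transitive.
\end{Lemma}

\begin{proof}
Let $I$ be the variety of triples $(f,q_1,q_2)$, where $f\in\cM$ and $q_1\neq q_2$ are ramification points. We must show that $I$ is irreducible. Each of its components has dimension $g+b$.

Let $\beta_i=\gamma(q_i)$ and $\lambda_i(a)=\beta_ia_1+a_2$. For given $(q_1,q_2,\beta_1,\beta_2)$, the conditions on $f$ are the six linear equations
\[\sum_a c_a\,q_i^a\,\lambda_i(a)^j=0,\qquad i=1,2,\quad j=0,1,2.\]
At a point of $I$ they express vanishing on $3q_1+3q_2$. Their rank is at least $5$ by Lemma \ref{lem:diff}, since $g\geq1$ and $\deg(3q_1+3q_2-D)\leq1$. The part of $I$ where the rank is $6$ is open in a vector bundle over an irreducible base. So it suffices to exclude a component on which the rank is $5$.

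The image of such a component in the space of $(q_1,q_2,\beta_1,\beta_2)$ has dimension at least $5$. It dominates the $(\beta_1,\beta_2)$-plane by Lemma \ref{lem:diff}. Fix generic $\beta_1,\beta_2$, algebraically independent over $\Q$. There is then a curve of values $q=q_2/q_1$ for which the equations are dependent. Dependence means that
\[Q_1(\lambda_1(a))=q^a\,Q_2(\lambda_2(a))\qquad\text{for all }a\in\Delta\cap\Z^2,\]
for some polynomials $Q_1,Q_2$ of degree at most $2$, not both zero. As each $\lambda_i$ is injective on $\Z^2$, neither is zero.

Let $q$ leave the torus along a branch of this curve, and take $Q_1,Q_2$ with Laurent series in the local parameter as coefficients. Let $\bar Q_1,\bar Q_2$ be their leading terms. Comparing orders gives a line in $\R^2$ such that $\bar Q_1(\lambda_1(a))=0$ for the lattice points $a\in\Delta$ on one side, and $\bar Q_2(\lambda_2(a))=0$ for those on the other. The numbers $n_1,n_2$ of these points are at most $2$. So the line contains $n_0\geq7-n_1-n_2$ lattice points of $\Delta$.

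Choose lattice coordinates in which these are $(j,0)$ for $0\leq j<n_0$. After affine changes of variable in $\bar Q_1$ and $\bar Q_2$, we have $\lambda_i(a)=a_1+s_ia_2$, with $s_1,s_2$ algebraically independent. The points on the line give
\begin{equation}\label{eq:row}
\bar Q_1(j)=C\,\xi^j\,\bar Q_2(j),\qquad 0\leq j<n_0,
\end{equation}
with $C,\xi\neq0$. Up to symmetry there are four cases.

\begin{itemize}
\item $n_1=0$. The line carries a side of length at least $4$. As $g\geq1$, there is a vertex at distance at least $2$ from it. The row at distance $1$ then has length at least $2$. So $n_2\geq3$, which is false.
\item $n_1=n_2=1$. Then $b\leq4$, which is false.
\item $n_1=1$, $n_2=2$. The roots of $\bar Q_2$ lie in $\Q(s_2)\setminus\Q$, and $n_0\geq4$. The third difference of \eqref{eq:row} shows that $\xi$ is algebraic over $\Q(s_2)$. The same then holds for the roots of $\bar Q_1$. But one of them is $a_1+s_1a_2$ with $a_2\neq0$.
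\item $n_1=n_2=2$. By \eqref{eq:row}, the number $\bar Q_i(0)\bar Q_i(2)/\bar Q_i(1)^2$ does not depend on $i$. It is the product of $1-(\lambda-1)^{-2}$ over the two roots $\lambda$ of $\bar Q_i$. This is a rational function of $s_i$ over $\Q$ with a pole, so $s_1$ and $s_2$ are algebraically dependent.
\end{itemize}
Each case is contradictory.
\end{proof}

\begin{Proposition}\label{prop:unif}
Assume in addition that $\Delta$ has a smooth vertex or a side of length at least $3$. Let $W$ be the space of polynomials supported on a subset of $\Delta\cap\Z^2$ that omits three non-collinear points. Then, at a generic $f$, any $k\leq\dim W$ of the $d\beta_i$ are linearly independent on $W$.
\end{Proposition}

\begin{proof}
We first find an element of $\Gamma$ with small support. By Lemma \ref{lem:trop}, a loop in $U_T(\varepsilon)$ exchanges the two ramification points of $e$ if $\alpha_e$ winds an odd number of times, and fixes them otherwise. Given a smooth vertex, take $T$ in which it belongs to a single triangle, and rotate its coefficient once. Given a side of length at least $3$, take $T$ in which all the triangles along it have the same apex, and rotate the coefficient of its second lattice point. In both cases we get $\sigma\in\Gamma$ moving $2$ or $4$ points.

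Let $q$ be one of these points, and conjugate $\sigma$ by a random element of the stabilizer of $q$. By Lemma \ref{lem:2tr}, the expected number of other points common to the two supports is at most $9/(r_\Delta-1)$. This is less than $1$, since $r_\Delta=6g+2b-6\geq12$. For some conjugate the supports thus meet only in $q$, and its commutator with $\sigma$ is a $3$-cycle. A primitive group containing a $3$-cycle contains the alternating group \cite[Theorem 3.3A]{DM}. Hence the covering of $\cM$ by $k$-element sets of ramification points is irreducible.

No non-zero combination of $f$, $z_1\partial_1f$, $z_2\partial_2f$ lies in $W$ when $f$ is generic. By Lemma \ref{lem:diff}, the $d\beta_i$ span the dual of $W$, so some $k$ of them are independent on $W$. By irreducibility, this holds generically for every choice.
\end{proof}

\section{Connected critical loci}

We need an elementary fact: \emph{if a polygon has an interior lattice point, it has one at distance $1$ from any given side.} Otherwise, in suitable coordinates, the side contains $(0,0)$ and $(1,0)$, and the section at height $1$ lies in $[0,1]$. By convexity all higher sections lie in $[0,1]$, and there is no interior lattice point.

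\begin{proof}[Proof of Theorem \ref{thm:min}]
Under our assumptions $b\geq5$, unless $\Delta$ is the unit triangle or square, for which $\vol(\Delta)\leq2$. By Proposition \ref{prop:int}, it suffices to show that $1\in\cB(\Delta)$.

If $g=0$, the dual graph of any unimodular triangulation is a tree. Choose the arguments of the $c_a$ so that no $\alpha_e$ is real, and then make all $|\alpha_e|$ small. Every edge is split, and Lemma \ref{lem:trop} applies. From now on $g\geq1$.

\medskip\noindent\emph{Set-up.} We choose a side $E$, a triangulated polygon $\Delta^0\subset\Delta$, and a set of \emph{free} lattice points on $E$.
\begin{enumerate}
\item[(a)] If a side $E$ has length at least $3$, let $\Delta^0$ be the triangle spanned by $E$ and a lattice point at distance $1$. The free points are those in the relative interior of $E$.
\item[(b)] Otherwise $X$ is smooth, and has a toric divisor of self-intersection at least $-1$. Let $E$ be the corresponding side and $\ell$ its length. Let $\Delta^0$ be the part of $\Delta$ within distance $1$ of $E$. It is a lattice trapezoid whose top has length between $2$ and $\ell+1$. Triangulate it so that no two triangles based on the top are adjacent. All lattice points of $E$ are free.
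\end{enumerate}
In both cases, each $\alpha_e$ of $\Delta^0$ involves a free coefficient. Deleting vertices outside $\Delta^0$ one at a time gives a chain $\Delta=\Delta^N\supset\dots\supset\Delta^0$. We extend the triangulation along this chain to triangulations $T^j$, and prove the following by induction on $j$.

\begin{quote}
$(*)$ For every small $\varepsilon$, and every choice of $\arg c_a$ at the non-free boundary points $a$ of $\Delta^j$, there is an $f\in U_{T^j}(\varepsilon)$ with these arguments, which has no real branching value and whose split edges form a spanning tree.
\end{quote}
For $j=N$, the theorem then follows from Lemma \ref{lem:trop}. For $j=0$, we argue as in the case $g=0$, using the free arguments.

Let $j\geq1$, and let $p$ be the deleted vertex of $\Delta^j$. Let $v_0,\dots,v_k$ be the consecutive lattice points on the sides of $\Delta^{j-1}$ visible from $p$. None of them is free, and $v_1,\dots,v_{k-1}$ are interior to $\Delta^j$. The new interior edges are the $k$ \emph{bases} $[v_{i-1},v_i]$ and the $k-1$ \emph{spokes} $[p,v_i]$, $0<i<k$. It suffices to preserve the state of the old edges, to make all bases split, and to put the two values of each spoke in a common half-plane.

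Write $\alpha_i$, $\Phi_i$, $\beta_i^\pm$ for the data of the $i$-th spoke. We have
\[\alpha_i=\pm\,c_{v_{i-1}}c_{v_{i+1}}c_{v_i}^{-s_i}c_p^{s_i-2},\]
with $s_i\geq2$ by convexity of $\Delta^{j-1}$. The tridiagonal matrix
\[J=(\partial\log\alpha_i/\partial\log c_{v_l})_{0<i,l<k}\]
is therefore negative definite. The arguments at $v_0$, $v_k$ and $p$ are prescribed. Choose arguments $\theta^0$ at $v_1,\dots,v_{k-1}$ that make every $\alpha_i$ positive. Apply $(*)$ to $\Delta^{j-1}$ with these arguments, and call the result $f'$.

We consider $f=f'+c_pz^p$ with $|c_p|\to0$. The old edges keep their state. Moreover $f\in U_{T^j}(\varepsilon)$. Indeed, if $s_i=2$ then $\pm\alpha_i$ is a normalized coefficient of $f'$, and all the other new $\alpha_e$ tend to $0$.

\medskip\noindent\emph{The bases.} The row of $\Delta^{j-1}$ next to a base contains an interior or a free point. If $\Delta^{j-1}$ has interior points, this is the fact above. If not, $\Delta^{j-1}$ has height $1$ over $E$. The row is then $E$ itself or, in case (a), it contains the neighbour in $E$ of an endpoint of $E$.

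The right side of \eqref{eq:prod} is a non-constant affine function of the coefficient at that point, and its argument does not depend on $|c_p|$. After a small change of the interior and free coefficients of $f'$, it is non-real for every base. All bases are then split when $|c_p|$ is small, and this persists for all polynomials near $f'$. If $k=1$, we are done.

\medskip\noindent\emph{Making $\beta_i^+$ real.} Let $k\geq2$. The variables of $\Phi_i$ are monomials of modulus at most $\sqrt\varepsilon$. Hence
\begin{equation}\label{eq:jac}
(\partial\log\beta_i^+/\partial\log c_{v_l})=\tfrac12J+O(\sqrt\varepsilon).
\end{equation}
This matrix and its real part are invertible.

Consider a normalized coefficient with respect to a new triangle. It contains a positive power of $c_p$, unless its lattice point lies on the line of the base, in which case that point is one of the $v_l$. At $\theta^0$, the coefficients at $p,v_0,\dots,v_k$ become real after rescaling: make the first three equal to $1$, and use that the $\alpha_i$ are real. So at $\theta^0$ all variables of $\Phi_i$ have real limits as $|c_p|\to0$.

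Let the arguments $\theta$ at $v_1,\dots,v_{k-1}$ vary. The functions
\[\arg\beta_i^+=\tfrac12\arg\alpha_i+\arg\Phi_i\]
are smooth in $(\theta,|c_p|^{1/2})$ and vanish at $(\theta^0,0)$. By \eqref{eq:jac} and the implicit function theorem, for small $|c_p|$ they all vanish at some $\theta$ tending to $\theta^0$. Fix such a polynomial $f^*$.

\medskip\noindent\emph{Moving off the walls.} Let $W$ be spanned by the interior and free monomials of $\Delta^j$, so that $\dim W\geq k$. We claim that, for each $i$, the differentials of $\beta_1^+,\dots,\beta_{k-1}^+,\beta_i^-$ are generically independent on $W$.

The polygon $\Delta^j$ has $g\geq1$ and $b\geq5$, and its non-free boundary points are not collinear. If $g+b\geq7$, the claim is Proposition \ref{prop:unif}. Otherwise $g=1$, $b=5$, $k=2$, and there are exactly three non-free boundary points. Then $W$ is a complement to the kernel in Lemma \ref{lem:diff}$\,iii)$, and the claim is Lemma \ref{lem:diff}$\,ii)$.

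By \eqref{eq:jac}, the $\beta_i^+$, together with $\log(c_a/c_a^*)$ for the non-free boundary points $a$, are part of a holomorphic coordinate system at $f^*$. Let $Y\simeq\R^m\times\C^{m'}$ be the germ on which these coordinates are real. If $\beta_i^-$ were real on $Y$, it would not depend on the last $m'$ coordinates on $Y$, hence nowhere near $f^*$. This contradicts the claim. So all the $\beta_i^-$ are non-real at a generic point of $Y$.

From such a point, move each coordinate $\beta_i^+$ slightly into the half-plane of $\beta_i^-$, keeping the other coordinates fixed. The resulting polynomial satisfies $(*)$.
\end{proof}

\section{Maximal critical loci}

We prove Theorem \ref{thm:max} by gluing pull-backs of one-sided curves under isogenies. The Gau\ss{} map of such a pull-back ramifies at the toric boundary. Unfolding this ramification gives enough freedom to make $\lambda$ real on every neck.

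\subsection{Two families of one-sided curves}

\begin{Lemma}\label{lem:lines}
Let $w_1,w_2\in\C$ be linearly independent over $\R$, and let $\delta\in\C^*$ be small. For any distinct $\sigma_1,\dots,\sigma_k\in[0,1]$, consider a non-degenerate polynomial of degree $k$ close enough to
\[\prod_l\big(1+e^{\delta\sigma_lw_1}X+e^{\delta\sigma_lw_2}Y\big).\]
Then all branching values of $d\log X/d\log Y$ lie in the half-plane of $w_1/w_2$.
\end{Lemma}

\begin{proof}
As $\delta\to0$, the intersection point of any two of the lines tends to $(w_2,-w_1)/(w_1-w_2)$, and both logarithmic slopes there tend to $w_1/w_2$. The determinant of any three lines is the Vandermonde determinant of their $\delta\sigma_l$, times $w_1w_2(w_2-w_1)/2+O(\delta)$. These estimates are uniform in the $\sigma_l$. So the union is nodal, and all slopes at the nodes lie in the required half-plane.

The Gau\ss{} map of a line is unramified. Hence the ramification points of a nearby smooth curve lie near the nodes. At a ramification point, the tangent is isotropic for the Hessian of the equation in logarithmic coordinates. It is therefore close to one of the two tangents of the node.
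\end{proof}

Put $\varphi(X)=X/(X-1)^2$. Its only critical point besides the pole is $-1$, and $\varphi(-1)=-1/4$.

\begin{Lemma}\label{lem:grid}
Let $P$ have distinct non-zero roots $X_1,\dots,X_k$, where $k\geq2$, with
\[\im\varphi(X_i/X_1)>0>\im\varphi(-X_1/X_i)\qquad(i\geq2).\]
There is a $\vartheta>0$ with the following property. Let $Q$ have distinct non-zero roots $Y_1,\dots,Y_{k'}$, where $k'\geq1$, with $Y_j\neq-Y_1$ and $|\arg(-\varphi(Y_j/Y_1))|<\vartheta$ for $j\geq2$. Then there are numbers $H_{ij}$ such that, for any $H$ of bidegree at most $(k,k')$ with $H(X_i,Y_j)=H_{ij}$, and any small real $\epsilon\neq0$, the polynomial
\[P(X)Q(Y)+\epsilon H(X,Y)\]
is non-degenerate and has all its branching values in one half-plane. This half-plane changes with the sign of $\epsilon$.
\end{Lemma}

\begin{proof}
For non-zero weights $\kappa_i$, the function $R=\sum\kappa_i\varphi(X/X_i)$ has degree $2k$. Besides its $k$ double poles, it has $3k-2$ critical points. Take $\kappa=(1,\eta,\dots,\eta)$ with $\eta\to0$. One critical point tends to $-X_1$, with value
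\[-\tfrac14+\eta\sum_{i\geq2}\varphi(-X_1/X_i)+O(\eta^2).\]
Three others lie at a distance of order $|\eta|^{1/3}$ from each $X_i$, $i\geq2$, and their values tend to $\varphi(X_i/X_1)$. For small $\eta<0$, all these values lie in $\cH$. This persists when we move all the $\kappa_i$ slightly into $\cH$. Choose $\vartheta$ so that they stay in $\cH$ under rotations by angles at most $\vartheta$.

Define $\tilde R=\sum\tilde\kappa_j\varphi(Y/Y_j)$ with $\tilde\kappa=(1,\tilde\eta,\dots,\tilde\eta)$ and $\tilde\eta>0$ small. By the same computation, its $3k'-2$ finite critical values are non-zero, with arguments within $\vartheta$ of $\pi$. So the finite critical values of $\tilde\kappa_jR$ lie in $\cH$, and those of $\kappa_i\tilde R$ lie in $-\cH$.

Put $H_{ij}=\kappa_i\tilde\kappa_j\,X_iP'(X_i)\,Y_jQ'(Y_j)$. These numbers are non-zero, so all nodes are smoothed. Near the line $Y=Y_j$ and away from the nodes, the curve is
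\[\log(Y/Y_j)=-\epsilon\,\frac{H(X,Y_j)}{P(X)\,Y_jQ'(Y_j)}+O(\epsilon^2).\]
By partial fractions, $\epsilon^{-1}\,d\log Y/d\log X$ tends to $\tilde\kappa_jR$ there. Likewise $\epsilon^{-1}\,d\log X/d\log Y$ tends to $\kappa_i\tilde R$ near $X=X_i$. We obtain $k'(3k-2)+k(3k'-2)$ ramification points at which $d\log Y/d\log X\in\epsilon\cH$. This is the total number for the $k\times k'$ rectangle.
\end{proof}

\subsection{Unfolding the boundary points}

\begin{Lemma}\label{lem:span}
Let $n\geq2$. Given at least three non-empty open subsets of the unit circle, each invariant under rotation by $2\pi/n$, one can choose a point in each so that the chosen points positively span $\C$.
\end{Lemma}

\begin{proof}
It suffices to treat three sets. Choose generic points $d_1,d_2,d_3$ in them. If $n$ is even, change their signs so that the real linear relation between them has positive coefficients. If $n$ is odd, rotate $d_2$ so that its angle with $d_1$ lies strictly between $\pi-\pi/n$ and $\pi$. This angle exceeds $2\pi/n$, so the opposite open sector contains a rotation of $d_3$.
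\end{proof}

Fix integers $h,h'\geq3$ and distinct points $\pi_1,\dots,\pi_d\in\C^*$. Fix also sets $J_r$ $(0<r<h)$ and $J'_r$ $(0<r<h')$, each made of $d$ consecutive integers. Let $Z\subset\C^*$ be a union of $d$ groups of fixed sizes, each at least $3$, with the $i$-th group near $\pi_i$. Put
\[\Lambda_r:=\Big\{B\in\C^Z\ \Big|\ \sum_{\zeta\in Z}B(\zeta)\,\zeta^m=0\ \text{ for all } m\in J_r\Big\},\]
and define $\Lambda_r'$ in the same way.

\begin{Lemma}\label{lem:unfold}
If the groups are close enough to the $\pi_i$, the following holds. For all $B_h,B'_{h'}\in(\C^*)^Z$, there are nowhere vanishing $B_r\in\Lambda_r$ and $B_r'\in\Lambda'_r$ such that:
\begin{enumerate}
\item[$i)$] for each $\zeta$, all critical values of the polynomials $\sum_{r=1}^hB_r(\zeta)Y^r$ and $\sum_{r=1}^{h'}B'_r(\zeta)Y^r$ lie in $\cH$;
\item[$ii)$] at each $\zeta$, we have $B_2/B_1^2\in\cH$, $B'_2/B_1'^2\in\cH$ and $B_1B_1'>0$;
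\item[$iii)$] the map $B\mapsto(\arg B(\zeta))_{\zeta\in Z}$ on $\Lambda_1$ is a submersion at $B_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first choose the directions $d_r=B_r/|B_r|$, for $r$ decreasing from $h-1$. We require that
\begin{equation}\label{eq:chain}
(-1)^r\,d_r^{\,r+1}/d_{r+1}^{\,r}\in\cH
\end{equation}
at each $\zeta$, and that the $d_r(\zeta)$ of each group positively span $\C$. Lemma \ref{lem:span} with $n=r+1$ allows this. We choose the $d'_r$ likewise.

For $r=1$ we also require $d_1'=\overline{d_1}$. The two conditions \eqref{eq:chain} then say that $d_1^2$ lies in both $-d_2\cH$ and $\overline{d_2'}\,\cH$. These half-planes meet unless $d_2d_2'=1$, which we avoid by moving $d_2$ slightly. This is allowed since $h\geq3$. Lemma \ref{lem:span} with $n=2$ then applies.

A choice of directions remains valid for nearby $d_h,d'_{h'}$. By compactness, finitely many choices cover all $B_h,B'_{h'}$. Fix one of them, and consider the vectors $d_r(\zeta)\,(\zeta^m)_{m\in J_r}\in\C^d$. When each group is concentrated at its point $\pi_i$, they positively span $\C^d$, since a Vandermonde matrix is invertible. This persists for close enough groups. A relation between these vectors with all coefficients positive gives $B_r\in\Lambda_r$ with directions $d_r$. As the vectors span $\C^d$ over $\R$, any infinitesimal change of the arguments can be compensated by a change of the moduli. This proves $iii)$. Condition \eqref{eq:chain} for $r=1$ and the equality $d_1d_1'=1$ give $ii)$.

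Finally, multiply $B_r$ by $\eta^{(h-r)^2}$ with $\eta>0$ small. The exponent is strictly convex in $r$. So for each $0<r<h$ there is a critical point $Y\sim-rB_r/((r+1)B_{r+1})$, at which the terms of degrees $r$ and $r+1$ dominate. Its value is asymptotic to a positive multiple of the number in \eqref{eq:chain}. Treating the $B'_r$ in the same way proves $i)$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm:max}]
\emph{Step 1: the subdivision.} Take regular lattice triangulations of $\Delta_1$ and $\Delta_2$, and dilate them by $3$ and $4$ respectively. Put their dual tropical curves in general position. The union of these curves is dual to a regular subdivision of $\Delta=3k_1\Delta_1+4k_2\Delta_2$. Its cells are sums $\tau=k_1\tau_1+k_2\tau_2$ of faces of the dilated triangulations. They are translates of triangles $k_i\conv(0,u,u')$ or of parallelograms $[0,k_1u]+[0,k_2u']$.

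The \emph{coarse points} of $\tau$ are those congruent to its vertices modulo $\Z u+\Z u'$. Adjacent cells have the same coarse points on their common edge. Up to a monomial, a polynomial supported on the coarse points of $\tau$ is a polynomial in $(X,Y)=(z^u,z^{u'})$.

Let $e$ be a side of $\tau$. It is $k$ times an edge of a dilated triangulation, with $k\in\{k_1,k_2\}$. Let $\ell$ be the length of that edge. The \emph{height} of $e$ in $\tau$ is $h=|\det(u,u')|/\ell$, the distance from $e$ to the next row of coarse points. It is at least $3$, because every edge vector of the dilated triangulations is divisible by $3$ or $4$.

For $0<r<h$, consider the points of $\tau$ at distance $r$ from $e$ whose distance from every other side is at least the height of that side. They form a segment of length $(k-2-r/h)\ell$ in a triangle, and $(k-2)\ell$ in a parallelogram. Choose $(k-3)\ell$ consecutive lattice points on it, and call them \emph{reserved} for $e$.

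Let $P_0$ be a polynomial with Newton segment $e$ and a set $Z$ of $k\ell$ simple roots in $\C^*$. As $Q$ runs over the polynomials supported on the reserved points of one row, the vector $(Q(\zeta)/(\zeta P_0'(\zeta)))_{\zeta\in Z}$ runs over a space $\Lambda_r$ as in Lemma \ref{lem:unfold}, with $d=3\ell$. Indeed, the residue theorem gives $3\ell$ consecutive relations, and the dimensions agree. The set $J_r$ depends only on the reserved points.

\medskip\noindent\emph{Step 2: unions of translates.} For $i=1,2$ we choose $\omega_i\in\cH$, $\delta_i\in\C^*$ and distinct $\sigma_{i,1},\dots,\sigma_{i,k_i}\in[0,1]$. Put $\xi_{i,l}=\delta_i\sigma_{i,l}\,(\omega_i,1)$ and
\[f_\tau=\prod_{i=1}^2\ \prod_{l=1}^{k_i}\ \sum_{a\text{ vertex of }\tau_i}e^{\langle a,\xi_{i,l}\rangle}z^a .\]
These polynomials agree on common edges. In the coordinates $(X,Y)$, a triangle gives a union of lines as in Lemma \ref{lem:lines}, and the slope $w_1/w_2$ corresponds to $\gamma=\omega_i$. A parallelogram gives a product $P(X)Q(Y)$. Here $X_l/X_1=e^w$ with $w=\langle u,\xi_{1,1}-\xi_{1,l}\rangle$, and similarly for $Y_l/Y_1$. Note that
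\[\varphi(e^w)=w^{-2}\big(1+O(w^2)\big),\qquad \varphi(-e^{-w})=-\tfrac14+\tfrac1{16}w^2+O(w^4).\]
Fix an irrational real number $\omega_0$, and make the choices in the following order.
\begin{enumerate}
\item Take $\omega_1$ close to $\omega_0$, and then $\delta_1\in e^{-i\pi/4}\R_{>0}$ small. Then $\arg w^2$ is close to $-\pi/2$. Whatever the $\sigma_{1,l}$, Lemma \ref{lem:lines} applies to the triangles with $i=1$, and every $P$ satisfies the assumption of Lemma \ref{lem:grid}.
\item Take the $\sigma_{1,l}$ close to $0$, $\frac12$ and $1$, with at least three near each. This uses $k_1\geq9$. The roots on each edge with $i=1$ then form $3\ell$ groups. We make them close enough to their limits for Lemma \ref{lem:unfold}.
\item The polynomials $P$, and their constants $\vartheta$, are now fixed. Take $\omega_2$ close to $\omega_0$, and then $\delta_2\in i\R_{>0}$ small. Whatever the $\sigma_{2,l}$, Lemma \ref{lem:lines} applies to the triangles with $i=2$, and every $Q$ satisfies the assumption of Lemma \ref{lem:grid}.
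\item Choose the $\sigma_{2,l}$ as in item 2.
\end{enumerate}

\noindent\emph{Step 3: smoothing.} We need one polynomial $H$, supported on the coarse points, whose truncation to each parallelogram takes prescribed values at the nodes $(X_i,Y_j)$.

The parallelograms are dual to the crossings of the two tropical curves. Order the crossings by a generic linear function. The two edges going up from a crossing, and the convex region between them, touch no earlier crossing. Dually, each parallelogram has two adjacent sides whose complement in it meets no earlier parallelogram. The coarse points of this complement form a $k_1\times k_2$ block, whose coefficients can interpolate any values at the nodes. So $H$ can be built one parallelogram at a time.

We prescribe the values $\pm H_{ij}$ of Lemma \ref{lem:grid}. On each parallelogram, the sign is chosen so that the resulting half-plane is $\cH$ in the coordinate $\gamma$. Add $\epsilon H$ with $\epsilon>0$ small, and then make a much smaller generic change of all coarse coefficients. The roots on the edges move so little that Lemma \ref{lem:unfold} still applies.

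By Lemmas \ref{lem:lines} and \ref{lem:grid}, each $f_\tau$ is now the pull-back, under the isogeny $z\mapsto(X,Y)$, of a non-degenerate polynomial without real branching values. In particular the tails of that polynomial are non-zero. So $f_\tau$ is non-degenerate, and its ramification points in the torus have their images in $\cH$. At a root $\zeta$ on a side of height $h$, we have
\[\gamma_e=B_h(\zeta)\,y^h+O(y^{h+1}),\qquad B_h(\zeta)\neq0,\]
with $y'$ in place of $y$ if the cell lies below the side.

\medskip\noindent\emph{Step 4: unfolding.} Apply Lemma \ref{lem:unfold} to each edge, with the leading coefficients $B_h,B'_{h'}$ of its two cells. For an edge in $\partial\Delta$ we use only the unprimed part. By Step 1, there are polynomials $Q_r$ supported on the reserved points with
\[-r\,Q_r(\zeta)/(\zeta P_0'(\zeta))=B_r(\zeta).\]
Add $\sum_{0<r<h}\mu^{h-r}y^rQ_r(x)$ to $f_\tau$, with $\mu>0$ small. Do this for every side of every cell, with $y'$ and the opposite sign for cells below their side. The edge polynomials do not change.

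The terms added for the other sides of $\tau$ lie in rows $r\geq h$ and tend to $0$ with $\mu$. Substituting $y=\mu Y$, we therefore get near $\zeta$
\[\mu^{-h}\gamma_e\longrightarrow\sum_{r=1}^hB_r(\zeta)\,Y^r\]
locally uniformly in $Y$. So the ramification point of multiplicity $h-1$ splits into $h-1$ points with images in $\cH$. The other branching values stay in $\cH$. Thus every $f_\tau$ is one-sided.

The same limit shows that $A_2/A_1^2\in\cH$ at every boundary point. By \eqref{eq:tail}, the tail is exactly $\mu^{h-1}B_1(\zeta)$. Hence $A_1A_1'>0$ at every root on an interior edge.

\medskip\noindent\emph{Step 5: gluing.} Let $c=(c_a)$ collect the coefficients of all the $f_\tau$. Let $\nu$ be a convex function that defines the subdivision and is integral affine on each cell. Put
\[f_t=\sum_a c_a\,t^{\nu(a)}z^a,\qquad t>0 .\]
This family degenerates as in Section \ref{sec:neck}. On each neck, $\rho$ is a positive power of $t$, and the coefficients $A_r,A_r'$ are holomorphic in $(c,t)$.

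Consider the map sending $(c,t)$ to the list of the numbers $\arg(A_1A_1')$, one for each neck. It vanishes at our point $(c,0)$. It is a submersion in $c$ there, by Lemma \ref{lem:unfold}$\,iii)$, because the reserved coefficients next to one edge do not affect the tails on any other edge. For small $t>0$ we can thus choose $c(t)\to c$ such that $A_1A_1'>0$ on every neck.

Each $\lambda$ in \eqref{eq:neck} is then real, and the coefficient of $\lambda^2$ tends to a point of $\cH$. Both branching values of every neck lie in $\cH$ for small $t$. The remaining branching values converge to those of the $f_\tau$. So $f_t$ is one-sided.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Curves in $\cp1\times\cp1$}

On this surface we obtain the answer for every ample line bundle. Let $\Delta=[0,k]\times[0,k']$ with $k\geq2$ and $k'\geq1$. Roots satisfying the assumptions of Lemma \ref{lem:grid} exist, as in Step 2 above. So there is a one-sided polynomial, and Theorem \ref{thm:min} gives
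\[\cB(\Delta)=\{1,\dots,2kk'\}.\]
In bidegree $(1,1)$, the complement of the wall is connected by the computation in the last section of \cite{L}. Hence $\cB(\Delta)=\{1\}$.

\subsection{The polygons $\conv\{(0,1),(0,-1),(n,0)\}$}

These polygons have $g=n-1$ and $\vol(\Delta)=2n$. Their sides have lengths $2$, $1$ and $1$.

\begin{Proposition}
For these polygons, $\cB(\Delta)=\{n\}$.
\end{Proposition}

\begin{proof}
After rescaling, a non-degenerate polynomial is $z_2+z_2^{-1}-Q(z_1)$, where $Q^2-4$ has $2n$ simple non-zero roots. We have
\[\gamma=(z_2-z_2^{-1})/(z_1Q'(z_1)).\]
The involution $\iota:z_2\mapsto z_2^{-1}$ changes the sign of $\gamma$, so it preserves $S(f)$. Its $2n$ fixed points are zeros of $\gamma$, and they are all the zeros since $\deg\gamma=2n$.

Suppose that $S(f)$ is smooth. Each of its circles covers $\rp1$, so it contains a fixed point and is preserved by $\iota$. A non-trivial involution of a circle that has a fixed point has exactly two. So there are $n$ circles.
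\end{proof}

For $n\geq2$, neither bound of \eqref{eq:triv} is attained. The length $3$ in Theorem \ref{thm:min} is therefore optimal, and Theorem \ref{thm:main}$\,i)$ fails for $k=1$ in every positive genus. We leave the following open.

\begin{Question}
Let $X$ be smooth. Is $\vol(\Delta)\in\cB(\Delta)$ whenever $\Delta$ is not the unit square?
\end{Question}

By Theorem \ref{thm:min}, a positive answer would settle Question \ref{qu} on all smooth toric surfaces.

\end{document}
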